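\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{prob}[lem]{Problem}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\fs}{\mathfrak s}\newcommand{\Ga}{\Gamma}\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}\newcommand{\si}{\sigma}\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\vol}{Vol}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\sgn}{sign}

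\title{An elementary count of flat cycles in congruence covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y(p^\ell)$ be the locally symmetric space of the level-$p^\ell$ principal congruence subgroup of $\SL_{n+1}(\Z)$. Studenmund and Tshishiku proved, for infinitely many primes $p$, that flat cycles span a subspace of $H_n(Y(p^\ell);\Q)$ whose dimension is at least a constant times $\vol(Y(p^\ell))^{\frac{n+1}{n^2+2n}}$. We give a short proof that works for every prime and assumes no earlier nonvanishing theorem. The method also yields their bounds for Hilbert modular varieties and, with a larger exponent, for split orthogonal groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a semisimple $\Q$-group of real rank $n$ with symmetric space $X=G(\R)/K$. The principal congruence subgroups $\Ga(s)<G(\Z)$ give a tower of locally symmetric spaces $Y(s)=\Ga(s)\bs X$. A \emph{flat cycle} in $Y(s)$ is a compact, totally geodesic, flat submanifold of dimension $n$. Avramidi--Nguyen-Phan \cite{ANP} showed that for $G=\SL_{n+1}$ flat cycles become homologically nontrivial in deep covers, and they raised the following question.

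\begin{prob}
For a prime $p$, how quickly does the span of the flat cycles in $H_n(Y(p^\ell);\Q)$ grow with $\ell$?
\end{prob}

Studenmund--Tshishiku \cite{ST} gave lower bounds by powers of the volume for three families of groups. We reprove their theorems in the following form. The first is the main one.

\begin{mainthm}\label{thm:SL}
Let $n\ge2$ and $G=\SL_{n+1}$. For every prime $p$ there is $C>0$ such that, for all large $\ell$, flat cycles span a subspace of $H_n(Y(p^\ell);\Q)$ of dimension at least
\[C\cdot\vol(Y(p^\ell))^{\frac{n+1}{n^2+2n}}.\]
\end{mainthm}

\begin{mainthm}\label{thm:SO}
Let $n=2m\ge2$ and $G=\SO(Q_n)$, where $Q_n$ is the even unimodular form of signature $(n,n)$. For every prime $p\equiv3\pmod4$ there is $C>0$ such that, for all large $\ell$,
\[\dim H_n(Y(p^\ell);\Q)\ge C\cdot\vol(Y(p^\ell))^{1/n}.\]
The same bound holds for the subspace spanned by immersed, totally geodesic flat $n$-tori.
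\end{mainthm}

\begin{mainthm}\label{thm:ROS}
Let $F$ be a totally real field of degree $n\ge2$. For an ideal $\fs\subset\cO_F$, let $Y(\fs)$ be the quotient of $(\HH^2)^n$ by the principal congruence subgroup $\Ga(\fs)<\SL_2(\cO_F)$. There is $C>0$ such that, for every $\fs$ of large norm, flat cycles span a subspace of $H_n(Y(\fs);\Q)$ of dimension at least $C\cdot\vol(Y(\fs))^{1/3}$.
\end{mainthm}

In \cite{ST} each bound is stated for the powers of infinitely many primes, and the exponent in Theorem \ref{thm:SO} is $(n-1-\epsilon)/n^2$, which is less than $1/n$.

\paragraph{About the proofs.}
The argument of \cite{ST} begins with a pair of embedded, oriented cycles whose intersections all have one sign. Such pairs are supplied by \cite{ANP}, Tshishiku \cite{Tsh} and Zschumme \cite{Zsc}. The images of three algebraic groups modulo $p^\ell$ are then estimated using strong approximation, Chebotarev's theorem and Hensel's lemma, and a counting argument of Xue \cite{Xue} finishes the proof.

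We keep Xue's idea and replace the other steps. The dual cycles are labeled by lattice vectors, so that a homology class becomes a function on a finite set of residues. For $\SL_{n+1}$ a label is a vector $v$ and a covector $w$ with $w(v)=1$, and the flat comes from a totally real field. The proof then rests on two observations.
\begin{itemize}
\item The sign of an intersection is the sign of the field norm $N(v)$. Only finitely many norms occur, so for large $s$ the congruence $v\equiv1\pmod s$ forces $N(v)=1$. This replaces the nonvanishing theorem of \cite{ANP}.
\item There are about $s^{2n+1}$ labels modulo $s$, and the flat meets $O(s^n)$ of them. Its translates therefore span a space of dimension at least a constant times $s^{n+1}$.
\end{itemize}
The only substantial theorem used for Theorem \ref{thm:SL} is Dirichlet's unit theorem. The other two cases also use the negative Pell equation and the genus of the modular curve.

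\begin{rmk}[Sources]
The dual submanifolds are of the kinds used in \cite{ANP,Tsh,Zsc}. Controlling signs by congruences goes back to Millson--Raghunathan \cite{MR}, and summing cycles over a residue class is the construction of Kudla--Millson \cite{KM}. Signed counts like ours occur as Fourier coefficients of modular forms in work of Darmon--Pozzi--Vonk \cite{DPV} and Branchereau \cite{B1,B2}. Theta lifting gives a different approach to Betti number growth for orthogonal groups \cite{CM}. No result of these papers is used below.
\end{rmk}

\begin{rmk}
For Theorem \ref{thm:SO} we use different flats from \cite{ST}, for the following reason. In \S6.2 of the arXiv version of \cite{ST}, the order of the Lie algebra of $\SO(Q_n)$ over $\mathbb F_p$ is given as the sum $p^{n^2}+2p^{n(n-1)/2}$. It should be the product $p^{n(2n-1)}$. With the corrected orders, the count made there gives only the exponent $\frac{n-1}{n(2n-1)}$.
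\end{rmk}

\paragraph{Organization.}
Section \ref{sec:top} contains the topology. Sections \ref{sec:flats}--\ref{sec:count} treat the three cases side by side. For Theorem \ref{thm:SL} one needs only \S\ref{sec:top}, Lemma \ref{lem:embed}, and \S\S\ref{sec:flats-SL}, \ref{sec:int-SL}, \ref{sec:count-SL}.

\section{A topological bound for the homology of covers}\label{sec:top}

Let $\Ga$ be an arithmetic group that acts on $X$, and acts linearly on a lattice $\Lambda$. The level $s$ is an integer or an ideal. We assume that $\Ga(s)$ acts trivially on $\Lambda/s\Lambda$, and that $s$ is large enough for $\Ga(s)$ to be torsion-free.

\begin{defn}
A \emph{dual family} is a $\Ga$-orbit $\Om\subset\Lambda$ together with closed, cooriented submanifolds $X_x\subset X$ of codimension $n$, one for each $x\in\Om$, such that
\begin{enumerate}
\item[(D1)] $\ga X_x=X_{\ga x}$ as cooriented submanifolds, for all $\ga\in\Ga$;
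\item[(D2)] a compact subset of $X$ meets $X_x$ for only finitely many $x$.
\end{enumerate}
\end{defn}

Let $\Om(s)$ be the image of $\Om$ in $\Lambda/s\Lambda$. We regard each $\xi\in\Om(s)$ as a $\Ga(s)$-invariant subset of $\Om$. By (D1) and (D2), the map
\[Z_\xi:=\Ga(s)\bs\textstyle\bigsqcup_{x\in\xi}X_x\longrightarrow Y(s)\]
is a proper cooriented immersion of codimension $n$. It need not be an embedding. Intersection with it is well defined on $H_n(Y(s);\Q)$, so we have a $\Ga$-equivariant linear map
\[I:H_n(Y(s);\Q)\to\Q^{\Om(s)},\qquad I(c)(\xi)=c\cdot Z_\xi .\]

Let $\cF\subset X$ be an oriented $n$-dimensional flat on which a subgroup $A<\Ga(s)$ acts cocompactly by translations, and let $T=A\bs\cF$. Put
\[\Sigma=\{x\in\Om: X_x\cap\cF\ne\varnothing\}.\]
Suppose that for each $x\in\Sigma$ the intersection is a single transverse point, with sign $\epsilon(x)$. Lifting the intersections of $T$ and $Z_\xi$ to $\cF$ gives
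\begin{equation}\label{eq:sum}
I(T)(\xi)=\sum_{x\in A\bs(\xi\cap\Sigma)}\epsilon(x).
\end{equation}

The next lemma turns small support into large dimension. Its case $k=1$ is a form of Xue's argument \cite[\S3]{Xue}, and is also the uncertainty inequality of \cite{GGI}. Larger $k$ is needed only for Theorem \ref{thm:SO}.

\begin{lem}\label{lem:count}
Let a group $H$ act transitively on a finite set $\Xi$, and let $V\subset\Q^\Xi$ be an invariant subspace. If $V$ contains a $k$-dimensional space $V_0$ of functions that vanish outside a nonempty set $S\subset\Xi$, then $\dim V\ge k\,|\Xi|/|S|$.
\end{lem}

\begin{proof}
Let $P$ and $P_0$ be the orthogonal projections onto $V$ and $V_0$. Since $P$ commutes with $H$, all its diagonal entries equal $\dim V/|\Xi|$. Since $P-P_0$ is an orthogonal projection, its diagonal entries are nonnegative. Hence $k=\tr P_0=\sum_{\xi\in S}(P_0)_{\xi\xi}\le|S|\dim V/|\Xi|$.
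\end{proof}

\section{Construction of periodic flats}\label{sec:flats}

We model $\SL_d(\R)/\SO(d)$ as the space of inner products on $\R^d$ up to scale. For a totally real field $F$, possibly $\Q$, the group $\SL_d(\cO_F)$ acts on a product $X$ of such spaces, one for each embedding $\si:F\to\R$. The following lemma makes our flat tori embedded. It is a special case of a general result of Raghunathan (see \cite[Thm.\ E]{Sch}), and has a direct proof.

\begin{lem}\label{lem:embed}
Let $\cF\subset X$ and $\theta\in M_d(\cO_F)$. Assume that $\si(\theta)$ is self-adjoint for $h_\si$, for every $(h_\si)\in\cF$ and every $\si$. If $\fs$ has large norm, then each $\ga\in\Ga(\fs)$ with $\ga\cF\cap\cF\neq\varnothing$ commutes with $\theta$.
\end{lem}

\begin{proof}
The matrix $M=\theta-\ga\theta\ga^{-1}$ has entries in $\fs$. At a point of $\ga\cF\cap\cF$, both $\si(\theta)$ and $\si(\ga\theta\ga^{-1})$ are self-adjoint. The triangle inequality for the Hilbert--Schmidt norm gives $0\le\si(\tr M^2)\le4\si(\tr\theta^2)$. Thus $\tr M^2$ is an element of $\fs$ of bounded norm, so it vanishes when $N(\fs)$ is large. As $\si(M)$ is self-adjoint, $M=0$.
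\end{proof}

\subsection{Flats for $\SL_{n+1}$}\label{sec:flats-SL}

Put $d=n+1$. Let $E$ be a totally real field of degree $d$, for instance a subfield of $\Q(\cos\frac{2\pi}r)$ for a prime $r\equiv1\pmod{2d}$. Write $\si_1,\dots,\si_d$ for its embeddings, and $N$ and $\Tr$ for its norm and trace. Set
\[L=\Z\cdot1\oplus\{y\in\cO_E:\Tr y=0\},\]
a subgroup of finite index in $\cO_E$. We identify $\SL_d(\Z)$ with $\Ga=\SL(L)$, and $X$ with the inner products on $L_\R=L\otimes\R$ up to scale. The $\si_i$ are coordinates on $L_\R$, and the diagonal forms
\[h_a=a_1\si_1^2+\dots+a_d\si_d^2\qquad(a_i>0)\]
make up a maximal flat $\cF$.

Choose a generator $\theta$ of $E$ with $\theta L\subset L$. Multiplication by $\theta$ is self-adjoint for every $h_a$, and its centralizer in $\Ga$ is
\[U=\{u\in\cO_E^\times:uL=L,\ N(u)=1\}.\]
This group has finite index in $\cO_E^\times$, because $\cO_E$ has only finitely many subgroups of a given index. An element $u\in U$ multiplies $a_i$ by $\si_i(u)^{-2}$. By Dirichlet's unit theorem, $U/(U\cap\{\pm1\})\cong\Z^n$ acts on $\cF$ as a lattice of translations. Let $U(s)=U\cap\Ga(s)$. By Lemma \ref{lem:embed}, for large $s$ the torus
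\[T(s)=U(s)\bs\cF\]
is embedded in $Y(s)$, so it is a flat cycle.

\subsection{Flats for $\SL_2(\cO_F)$}\label{sec:flats-ROS}

Let $\Ga=\SL_2(\cO_F)$. Fix a rational prime $D\equiv1\pmod4$ that is not a square in $F$. For $v=(v_1,v_2)\in\cO_F^2$ put $q(v)=v_1^2-Dv_2^2$. Working in the factor of $X=(\HH^2)^n$ indexed by $\si$, write $v^\pm=\si(v_1)\pm\si(v_2)\sqrt D$, so that $v^+v^-=\si(q(v))$. The inner products
\[h_t(v,w)=e^tv^+w^++e^{-t}v^-w^-\qquad(t\in\R)\]
form a geodesic in that factor. Let $\cF$ be the product of these $n$ geodesics, oriented by the parameters $t$.

The matrix $\theta=\left(\begin{smallmatrix}0&D\\1&0\end{smallmatrix}\right)$ multiplies $v^\pm$ by $\pm\sqrt D$, so it is self-adjoint along $\cF$. Its centralizer $U$ in $\Ga$ is the kernel of the relative norm $\cO_F[\sqrt D]^\times\to\cO_F^\times$. These two unit groups have ranks $2n-1$ and $n-1$ \cite[Ch.\ I, Thms.\ 7.4 and 12.12]{Neu}, so $U$ has rank at least $n$. It acts on $\cF\cong\R^n$ properly and by translations, hence cocompactly. By Lemma \ref{lem:embed}, $T(\fs)=(U\cap\Ga(\fs))\bs\cF$ is a flat cycle when $N(\fs)$ is large.

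\subsection{Flats for $\SO(Q_n)$}\label{sec:flats-SO}

The determinant on $M_2(\Z)$ is a sum of two hyperbolic planes. We may therefore realize $Q_n$ on
\[\Lambda=M_2(\Z)^m,\qquad q(x_1,\dots,x_m)=\det x_1+\dots+\det x_m,\]
and $X$ as the space of positive definite $n$-planes in $\Lambda_\R$. For $z,z'\in\HH^2$ let
\[P(z,z')=\{0\}\cup\{y\in M_2(\R):\det y>0,\ yz'=z\}.\]
This is the usual identification of $\HH^2\times\HH^2$ with the space of positive planes in $M_2(\R)$. It is equivariant for the action $y\mapsto gy(g')^{-1}$ of $\SL_2(\R)^2$. Taking direct sums gives a totally geodesic embedding $\iota:(\HH^2\times\HH^2)^m\to X$.

Let $\Delta(s)<\SL_2(\Z)$ be the principal congruence subgroup, and let $M(s)=\Delta(s)\bs\HH^2$. Then $\iota$ descends to a map $(M(s)\times M(s))^m\to Y(s)$. If $\alpha_j,\beta_j$ are closed geodesics in $M(s)$, then the product $\prod_{j=1}^m(\alpha_j\times\beta_j)$ maps to an immersed, totally geodesic flat $n$-torus $T(\alpha,\beta)$ in $Y(s)$.

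\section{Intersection numbers of periodic flats}\label{sec:int}

\subsection{Intersections for $\SL_{n+1}$}\label{sec:int-SL}

Let $\Lambda=L\oplus\Hom(L,\Z)$ and
\[\Om=\{(v,w)\in\Lambda:w(v)=1\}.\]
This is one $\Ga$-orbit, since $L=\Z v\oplus\ker w$ for every such pair. It contains $x_0=(1,\frac1d\Tr)$.

Let $S^n$ be the sphere of rays in the dual space $L_\R^*$. For $v\ne0$ define
\[\pi_v:X\to S^n,\qquad h\mapsto\R_{>0}\,h(v,\cdot).\]
This is a submersion, because the linear map $h\mapsto h(v,\cdot)$ from symmetric forms to $L^*_\R$ is onto. For $x=(v,w)\in\Om$, let $X_x$ be the fiber of $\pi_v$ over the ray of $w$, cooriented by a fixed orientation of $S^n$.

Property (D1) holds because $\Ga$ preserves the orientation of $S^n$. If $h\in X_x$, then $w=h(v,\cdot)/h(v,v)$, so $|v|_h|w|_h=1$. As $h$ ranges over a compact set of inner products, the lengths of nonzero integral vectors and covectors are bounded below. So $|v|_h$ and $|w|_h$ are bounded above, which gives (D2).

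\begin{lem}\label{lem:sign}
For a suitable orientation of $\cF$, each $X_{(v,w)}$ that meets $\cF$ does so in a single transverse point, with sign $\sgn N(v)$. Moreover $x_0\in\Sigma$.
\end{lem}

\begin{proof}
We have $h_a(v,\cdot)=\sum_ia_i\si_i(v)\si_i$. For $v=1$ this shows that $\pi_1$ maps $\cF$ diffeomorphically onto the open positive orthant of $S^n$. Use this map to orient $\cF$. In general, $\pi_v|_\cF$ is $\pi_1|_\cF$ followed by the diagonal linear map with entries $\si_i(v)$. The determinant of that map is $N(v)\neq0$, so $\pi_v|_\cF$ is an open embedding with orientation sign $\sgn N(v)$. Finally, $h_{(1,\dots,1)}(1,\cdot)=\Tr$, so $X_{x_0}$ meets $\cF$.
\end{proof}

Since $U$ is cocompact on $\cF$, property (D2) shows that
\begin{equation}\label{eq:finite}
\Sigma\text{ is a finite union of $U$-orbits.}
\end{equation}

\begin{prop}\label{prop:SL}
For all large $s$, the function $I(T(s))$ is positive at the residue of $x_0$.
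\end{prop}

\begin{proof}
The integer $N(v)$ is constant on $U$-orbits, so by \eqref{eq:finite} there is a bound $|N(v)|\le b$ for all $(v,w)\in\Sigma$. Let $s>b+1$. If $(v,w)\in\Sigma$ is congruent to $x_0$ modulo $s$, then $v\in1+s\cO_E$. Hence $N(v)\equiv1\pmod s$, and so $N(v)=1$. By Lemma \ref{lem:sign}, the sum \eqref{eq:sum} is nonempty and all its terms are $+1$.
\end{proof}

\subsection{Intersections for $\SL_2(\cO_F)$}\label{sec:int-ROS}

A congruence modulo an ideal $\fs$ may say nothing about norms to $\Q$. We therefore build a congruence modulo a rational integer $b$ into the dual family. By Legendre's classical theorem, the equation
\[a^2-Db^2=-1\]
has a solution in positive integers whenever $D$ is a prime congruent to $1$ modulo $4$. Replacing $a+b\sqrt D$ by an odd power, we may assume $b\ge3$.

Let $\Lambda=\cO_F^2\otimes_{\cO_F}\cO_F^2$, and let $\Om$ be the orbit of $x_0=(1,0)\otimes(a,b)$. We write each $x=\ga x_0$ as $v\otimes w$ with $v=\ga(1,0)$ and $w=\ga(a,b)$. Then
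\begin{equation}\label{eq:vw}
\det(v,w)=b,\qquad w\equiv av\pmod b.
\end{equation}
Represent points of $\HH^2$ by inner products of determinant $1$. Define $X_x$ by the $n$ equations $h_\si(\si v,\si w)=0$. Their left sides depend only on $x$ and have independent differentials, and we use them to coorient $X_x$. Then (D1) is clear. On $X_x$ we have $|\si v|_{h_\si}|\si w|_{h_\si}=b$ for every $\si$, which gives (D2).

Define an $\cO_F$-linear map $B:\Lambda\to\cO_F$ by $B(v\otimes w)=v_1w_1-Dv_2w_2$, and consider the finite set
\[\mathcal B=\{\beta\in\cO_F:|\si(\beta)|<b\sqrt D\text{ for all }\si\}.\]

\begin{lem}\label{lem:sign-ROS}
An element $x=v\otimes w$ of $\Om$ lies in $\Sigma$ if and only if $B(x)\in\mathcal B$. In that case $X_x\cap\cF$ is a single transverse point, with sign $\sgn N_{F/\Q}(q(v))$.
\end{lem}

\begin{proof}
In the factor $\si$, equation \eqref{eq:vw} gives $v^\mp w^\pm=\si(B(x))\pm b\sqrt D$. Multiplying these,
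\begin{equation}\label{eq:disc}
q(v)q(w)=B(x)^2-Db^2,
\end{equation}
which is nonzero. The function $t\mapsto h_t(v,w)$ has a zero exactly when $v^+w^+$ and $v^-w^-$ have opposite signs, that is, when $|\si(B(x))|<b\sqrt D$. The zero is then unique, and the derivative there is nonzero with the sign of $v^+w^+$. In this case $v^-w^+>0$, so that sign is the sign of $v^+v^-=\si(q(v))$. Now take the product over $\si$.
\end{proof}

\begin{prop}\label{prop:ROS}
If $N(\fs)$ is large, then $I(T(\fs))$ is positive at the residue of $x_0$.
\end{prop}

\begin{proof}
Since $B(x_0)=a\in\mathcal B$, we have $x_0\in\Sigma$. Let $x\in\Sigma$ be congruent to $x_0$ modulo $\fs$. When $N(\fs)$ is large, distinct elements of $\mathcal B$ are incongruent modulo $\fs$, so $B(x)=a$. By \eqref{eq:disc}, $q(v)q(w)=-1$, so $q(v)$ is a unit. By \eqref{eq:vw}, $a=B(x)\equiv a\,q(v)\pmod b$, and $a$ is invertible modulo $b$. Thus $N_{F/\Q}(q(v))$ is $\pm1$ and is congruent to $1$ modulo $b\ge3$, so it equals $1$. Every term of \eqref{eq:sum} is therefore $+1$.
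\end{proof}

\subsection{Intersections for $\SO(Q_n)$}\label{sec:int-SO}

Fix a prime $p\equiv3\pmod4$, and let $s=p^\ell$. Here the group $\Ga$ of \S\ref{sec:top} is $\Ga(p)$. The next lemma is the spinor norm fact used in \cite[\S5.3]{ST}, with an elementary proof.

\begin{lem}\label{lem:component}
The group $\Ga(p)$ lies in the identity component of $G(\R)$.
\end{lem}

\begin{proof}
Write $\Lambda=\Z^n\oplus\Z^n$ with $q(y,z)=y\cdot z$. Given $\ga\in\Ga(p)$, write $\ga(y,0)=(Ay,Cy)$. Then $\det A\equiv1\pmod p$, and $R=CA^{-1}$ is alternating because $Ay\cdot Cy=0$ for all $y$. Composing $\ga$ with the isometries $(y,z)\mapsto(y,z-tRy)$, $0\le t\le1$, joins it to an isometry that preserves $\R^n\oplus0$ and acts there by $A$. The stabilizer of $\R^n\oplus0$ is an extension of $\GL_n(\R)$ by a vector group, so it suffices to show that $\det A>0$.

Since $RA$ is integral, $(y,y')\mapsto y\cdot Ry'$ defines an alternating $\Q/\Z$-valued pairing on $\Z^n/A\Z^n$. It is nondegenerate: if $y$ and $Ry$ are integral, then $\ga(A^{-1}y,0)=(y,Ry)\in\Lambda$, so $y\in A\Z^n$. A finite abelian group with such a pairing has square order, so $|\det A|$ is a square. As $-1$ is not a square modulo $p$, we get $\det A>0$.
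\end{proof}

Let $x_0\in\Lambda$ be the $m$-tuple of identity matrices, and let $\Om=\Ga(p)x_0$. For $x\in\Om$ put $X_x=\{P\in X:x\in P\}$. This is the zero set of the section $P\mapsto x\bmod P$ of the rank-$n$ bundle with fibers $\Lambda_\R/P$. At a zero, the derivative of the section is the evaluation map $\Hom(P,\Lambda_\R/P)\to\Lambda_\R/P$ at $x$, which is onto because $x\neq0$. An orientation of the bundle over the contractible space $X$ thus coorients every $X_x$, and Lemma \ref{lem:component} gives (D1). If $x\in P$, then the positive definite form $q|_P\oplus(-q)|_{P^\perp}$ takes the value $m$ on $x$. This gives (D2).

Let $W=\Delta(p)/\Delta(s)\subset M_2(\Z/s\Z)$ be the deck group of $M(s)\to M(p)$. Left multiplication by $\Delta(p)^m$ lies in $\Ga(p)$, so $\Delta(p)^m\subset\Om$ and $W^m\subset\Om(s)$.

\begin{prop}\label{prop:SO}
The function $I(T(\alpha,\beta))$ vanishes outside $W^m$. For $\xi\in W^m$,
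\[I(T(\alpha,\beta))(\xi)=\pm\prod_{j=1}^m(\alpha_j\cdot\xi_j\beta_j),\]
where the dots are intersection numbers in $M(s)$ and the sign depends only on $\xi$.
\end{prop}

\begin{proof}
Suppose that $X_x$ meets the image of $\iota$. Each $x_j$ is nonzero, being the identity modulo $p$, and it lies in a positive plane. So the $\det x_j$ are $m$ positive integers with sum $m$, and they all equal $1$. Hence $x\in\Delta(p)^m$, and $\iota^{-1}(X_x)$ is the product of the graphs $\{z_j=x_jz_j'\}$.

Along $\iota$, the section that defines $X_x$ is the direct sum of the analogous sections for the $x_j\in M_2(\R)$. Each of these is transverse to zero on its own factor, so $\iota$ is transverse to $X_x$.

It follows that the pullback of $Z_\xi$ to $(M(s)\times M(s))^m$ is empty unless $\xi\in W^m$. For $\xi\in W^m$ it is the product of the graphs of the deck transformations $\xi_j$. This product is connected, so it carries one of two coorientations. Intersecting it with $\prod(\alpha_j\times\beta_j)$ gives the formula.
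\end{proof}

\section{Counting independent flat cycles}\label{sec:count}

We write $f\ll g$ or $g\gg f$ if $f\le Cg$ for a constant $C$ that may depend on $p$ and on the fixed choices above, but not on the level. In each case we apply Lemma \ref{lem:count} to the image under $I$ of the span of the deck translates of our tori.

\subsection{The case of $\SL_{n+1}$ (Theorem \ref{thm:SL})}\label{sec:count-SL}

Fix any prime $p$, and let $s=p^\ell$ with $\ell$ large.

\paragraph{Size of $\Om(s)$.}
At least $\frac12s^{n+1}$ elements of $L/sL$ are nonzero modulo $p$. Each lifts to a primitive vector $v$, because $\SL_d(\Z)\to\SL_d(\Z/s\Z)$ is onto. The covectors with $w(v)=1$ form a coset of a rank-$n$ direct summand of $\Hom(L,\Z)$, so they have $s^n$ residues. Hence $|\Om(s)|\ge\frac12s^{2n+1}$.

\paragraph{Size of the support.}
Let $e=|\SL_d(\Z/p\Z)|$. For $g\in\Ga$ we have $g^e\in\Ga(p)$, and so $g^{es}\in\Ga(s)$ by the binomial theorem. The abelian group $U$ is generated by $n$ elements and possibly $-1$, so $[U:U(s)]\le2(es)^n$. By \eqref{eq:finite}, the image $S$ of $\Sigma$ in $\Om(s)$ satisfies $|S|\ll s^n$. The function $I(T(s))$ vanishes outside $S$ by \eqref{eq:sum}, and it is nonzero by Proposition \ref{prop:SL}.

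\paragraph{Comparison with the volume.}
By Lemma \ref{lem:count} with $k=1$, the translates of $T(s)$ span a subspace of dimension at least $|\Om(s)|/|S|\gg s^{n+1}$. Since $\vol(Y(s))\ll|\SL_d(\Z/s\Z)|\le s^{n^2+2n}$, Theorem \ref{thm:SL} follows.\qed

\subsection{The case of $\SL_2(\cO_F)$ (Theorem \ref{thm:ROS})}

Let $H<\Ga$ be the group of upper triangular unipotent matrices, and let $\Xi\subset\Om(\fs)$ be the $H$-orbit of the residue of $x_0$. It consists of the residues of $(1,0)\otimes(a+bc,b)$ for $c\in\cO_F$. The map $B$ identifies $\Xi$ with the image of $a+b\cO_F$ in $\cO_F/\fs$, so $|\Xi|\ge N(\fs)/b^n$.

The restriction of $I(T(\fs))$ to $\Xi$ is nonzero by Proposition \ref{prop:ROS}. By Lemma \ref{lem:sign-ROS}, it is supported on at most $|\mathcal B|$ points. Lemma \ref{lem:count} shows that the $H$-translates of $T(\fs)$ span a subspace of dimension at least $N(\fs)/(b^n|\mathcal B|)$. Since $\vol(Y(\fs))\ll|\SL_2(\cO_F/\fs)|\le N(\fs)^3$, Theorem \ref{thm:ROS} follows.\qed

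\subsection{The case of $\SO(Q_n)$ (Theorem \ref{thm:SO})}

Keep the notation of \S\ref{sec:int-SO}, and assume $s\ge12$.

\paragraph{Size of $\Om(s)$.}
Write $\Lambda=\Z^n\oplus\Z^n$ with $q(y,z)=y\cdot z$, taking for $y$ the top rows of the $m$ matrices. The $y$-component of $x_0$ is primitive, so after a change of basis it is $e_1$. The group $\Ga(p)$ contains the maps
\[(y,z)\mapsto(Ay,\,(A^t)^{-1}(z+Cy)),\]
where $A\in\SL_n(\Z)$ is the identity modulo $p$, and $C$ is integral, alternating and divisible by $p$. Since $\SL_n(\Z)\to\SL_n(\Z/s\Z)$ is onto, $Ae_1$ takes $(s/p)^n$ values modulo $s$. For each $A$, the vector $Ce_1$ takes $(s/p)^{n-1}$ values. Hence $|\Om(s)|\ge(s/p)^{2n-1}$.

\paragraph{Functions supported on $W^m$.}
Let $\overline M$ be the closed surface obtained by filling in the cusps of $M(s)$, and let $J=H_1(\overline M;\Q)$. The genus formula \cite[\S1.6]{Shi} reads
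\[\dim J=2+\frac{s-6}{6s}\,|\PSL_2(\Z/s\Z)|,\]
so $\dim J\ge|W|/12$. The space $J$ is a quotient of $H_1(M(s);\Q)$. It is spanned by closed geodesics of $M(s)$, because a loop that is not freely homotopic to a closed geodesic is trivial or peripheral.

The surface $M(p)$ is homotopy equivalent to a wedge of $r$ circles, for some $r$ depending only on $p$. So $H_1(M(s);\Q)$ is a submodule of $\Q[W]^r$. By Maschke's theorem, it and its quotient $J$ are generated by $r$ elements. Thus some $\beta\in J$ generates a submodule of dimension at least $|W|/(12r)$. The intersection form on $J$ is nondegenerate, so the functions $g\mapsto\alpha\cdot g\beta$ on $W$, for $\alpha\in J$, form a space of that same dimension.

By Proposition \ref{prop:SO} and multilinearity, the functions $I(T(\alpha,\beta))$ therefore span a space of dimension $k\ge(|W|/12r)^m$. They all vanish outside $S=W^m$.

\paragraph{Comparison with the volume.}
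By Lemma \ref{lem:count}, the translates of the tori $T(\alpha,\beta)$ span a subspace of dimension at least $(12r)^{-m}|\Om(s)|\gg s^{2n-1}$. For $j\ge1$, the map $1+p^jA\mapsto A\bmod p$ embeds $\Ga(p^j)/\Ga(p^{j+1})$ in the Lie algebra of $G$ over $\mathbb F_p$, which has dimension $n(2n-1)$. Hence $\vol(Y(s))\ll s^{n(2n-1)}$, and Theorem \ref{thm:SO} follows.\qed

\end{document}
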